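\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{propA}[thmA]{Proposition}
\newtheorem{lemA}[thmA]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\renewcommand{\S}{\mathbb S}

\title[Sign changes, Newton polygons, and division by $T-1$]{Sign changes, Newton polygons,\\ and division by $T-1$ over hyperfields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
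Baker and Lorscheid derived Descartes' rule of signs and Newton's polygon rule from two formulas for the multiplicity of a root, one over the sign hyperfield and one over the tropical hyperfield. We obtain both formulas from a single short analysis of division by $T-1$.
\end{abstract}

\maketitle

\section*{Introduction}

The signs of the coefficients of a real polynomial restrict its positive roots: by \emph{Descartes' rule of signs}, there are no more such roots than there are sign changes. Over a valued field, the valuations of the coefficients play a similar role: by \emph{Newton's polygon rule}, the number of roots of valuation $s$ cannot exceed the horizontal length of the edge of slope $-s$ of the Newton polygon.

\medskip

Baker and Lorscheid \cite{BL} explained this resemblance by showing that each bound is itself the multiplicity of a root, over the sign hyperfield $\S$ and the tropical hyperfield $\T$ respectively. They compute the two multiplicities by unrelated methods. Over $\S$ they use a descending induction with several reductions and four cases. Over $\T$ they pass to piecewise linear functions and prove a unique factorization theorem.

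\medskip

We show that one elementary argument does both computations. In $\S$ and $\T$ alike, the difference of two distinct elements $x$ and $y$ is whichever of $x$ and $-y$ has the larger absolute value. This has two consequences for a polynomial $p$ and its quotients by $T-1$. First, the largest coefficients of any quotient force certain coefficients of $p$. Second, a quotient can be written down by sweeping through $p$ from both ends and carrying along the largest coefficient met so far. The first fact bounds the multiplicity from above, and the second shows that the bound is attained. No outside result is used.

\subsection*{Content overview}
Section \ref{sec:results} states the theorems, deduces the two classical rules, and compares our argument with earlier ones. Section \ref{sec:hyperfields} contains the formalities that hold over every hyperfield. The two facts above are proved in section \ref{sec:division}, and the multiplicity formulas are read off in section \ref{sec:mult}. Appendix \ref{app} recovers tropical unique factorization as a corollary.

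\section{Statement of the main results}\label{sec:results}

The results stated in this section are those of \cite{BL}. Our contribution is the proof of Theorems \ref{thmC} and \ref{thmD}.

\subsection*{The sign and tropical hyperfields}
In a hyperfield, a notion due to Krasner, the sum $x\boxplus y$ of two elements is a nonempty set; the axioms are listed in section \ref{sec:hyperfields}. For an element $y$, the symbol $-y$ denotes the unique element with $0\in y\boxplus(-y)$, and we abbreviate $x\boxplus(-y)$ to $x\boxminus y$. Besides fields, where $x\boxplus y=\{x+y\}$, we need two examples. Both are subsets of $\R$ with the usual multiplication.
\begin{itemize}
\item In $\S=\{0,1,-1\}$, we have $x\boxplus0=x\boxplus x=\{x\}$ and $1\boxplus(-1)=\S$.
\item In $\T=\R_{\geq0}$, we have $x\boxplus y=\{\max(x,y)\}$ for $x\neq y$ and $x\boxplus x=[0,x]$. In particular, $-x=x$ in $\T$.
\end{itemize}
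The model $\R\cup\{\infty\}$ of $\T$ used in \cite{BL} corresponds to ours under $s\mapsto e^{-s}$.

\subsection*{Roots, quotients and multiplicities}
All polynomials are nonzero. Throughout, $p=\sum_{i=0}^nc_iT^i$ has degree $n$ and coefficients in a hyperfield $F$, and $p(aT)$ stands for $\sum c_ia^iT^i$. We call $q=\sum_{i=0}^{n-1}d_iT^i$ a \emph{quotient of $p$ by $T-a$}, and write $p\in(T-a)q$, if
\begin{equation}\label{eq:div}
 c_i\ \in\ d_{i-1}\boxminus ad_i\qquad\text{for }i=0,\dots,n,\qquad\text{where }d_{-1}=d_n=0.
\end{equation}
A quotient has degree $n-1$, because $d_{n-1}=c_n$.

\begin{lemA}\label{lemA}
A quotient of $p$ by $T-a$ exists if and only if $0\in c_0\boxplus c_1a\boxplus\dots\boxplus c_na^n$.
\end{lemA}

\begin{df}
If these conditions hold, then $a$ is a \emph{root} of $p$, of \emph{multiplicity}
\[
 \mult_a(p)\ =\ 1+\max\{\,\mult_a(q)\mid p\in(T-a)q\,\}.
\]
Otherwise $\mult_a(p)=0$.
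\end{df}

For $a=0$, condition \eqref{eq:div} says that $c_i=d_{i-1}$. Hence $\mult_0(p)=\ord(p)$, where $\ord(p)$ is the least $i$ with $c_i\neq0$.

\subsection*{Homomorphisms}
A \emph{homomorphism} from a field $K$ to $F$ is a multiplicative map $f$ that preserves $0$ and $1$ and satisfies $f(x+y)\in f(x)\boxplus f(y)$. Examples are $\sign\colon\R\to\S$ and, for a valuation $v\colon K\to\R\cup\{\infty\}$, the map $e^{-v}\colon K\to\T$. Applying $f$ to the coefficients of $P\in K[T]$ gives a polynomial $\overline P$ over $F$ of the same degree.

\begin{propA}\label{propB}
For every $b\in F$,
\[
 \sum_{f(a)=b}\mult_a(P)\ \leq\ \mult_b(\overline P).
\]
Equality holds if $P$ splits over $K$ and $\sum_{b\in F}\mult_b(\overline P)\leq\deg P$.
\end{propA}

\subsection*{Sign multiplicities and Descartes' rule}
For $p$ over $\S$, let $\sigma(p)$ be the number of sign changes in the sequence of its nonzero coefficients.

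\begin{thmA}\label{thmC}
Every polynomial $p$ over $\S$ satisfies $\mult_1(p)=\sigma(p)$ and $\mult_{-1}(p)=\sigma(p(-T))$.
\end{thmA}

\begin{thm*}[Descartes' rule of signs]
Counted with multiplicity, a polynomial $P\in\R[T]$ has at most $\sigma(\overline P)$ positive roots. It has exactly that many if it splits over $\R$.
\end{thm*}

\begin{proof}
By Proposition \ref{propB} and Theorem \ref{thmC}, it is enough to check that $p=\overline P$ satisfies $\sigma(p)+\sigma(p(-T))\leq n-\ord(p)$. Two consecutive nonzero coefficients $c_i,c_j$ contribute $1$ to the left side if $j=i+1$, and at most $2\leq j-i$ otherwise. The gaps $j-i$ add up to $n-\ord(p)$.
\end{proof}

\subsection*{Tropical multiplicities and Newton's rule}
The \emph{Newton polygon} of $p$ over $\T$ is the lower convex hull of the points $(i,-\log c_i)$ with $c_i\neq0$. For $s\in\R$, let $\nu_s(p)$ be the horizontal length of its edge of slope $-s$, or $0$ if there is no such edge. We put $\nu_\infty(p)=\ord(p)$, so that the numbers $\nu_s(p)$ add up to $n$.

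\begin{thmA}\label{thmD}
Every polynomial $p$ over $\T$ satisfies $\mult_{e^{-s}}(p)=\nu_s(p)$ for all $s\in\R\cup\{\infty\}$.
\end{thmA}

\begin{thm*}[Newton's polygon rule]
Counted with multiplicity, a polynomial $P$ over a valued field $(K,v)$ has at most $\nu_s(\overline P)$ roots of valuation $s$ in $K$. It has exactly that many if it splits over $K$.
\end{thm*}

\begin{proof}
Apply Proposition \ref{propB} to $e^{-v}$, and use Theorem \ref{thmD} together with $\sum_s\nu_s(\overline P)=\deg P$.
\end{proof}

\subsection*{Relation to earlier proofs}
The proof of Theorem \ref{thmD} in \cite{BL} rests on the fundamental theorem of tropical algebra. Gunn \cite{Gunn22} gave a second proof, based on a general theorem that lifts factorizations of initial forms, and Akian, Gaubert and Tavakolipour \cite{AGT} obtained a similar reduction to initial forms. These results cover many more structures than we do, but they leave the multiplicities over the residue structure, such as $\S$, to be computed separately. Our argument needs no tropical functions and no lifting theorem, and it treats $\S$ and $\T$ together.

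Several ingredients have precedents. The proofs of Lemma \ref{lemA} and Proposition \ref{propB} are condensed from \cite{BL}. The induction in Lemma \ref{lem:criterion} is the one used for $\S$ in \cite{BL} and for the signed tropical hyperfield in \cite{Gunn19}. The quotient in Lemma \ref{lem:sweep} unifies two known ones. Over $\S$, taken at the first sign change, it is the quotient of \cite{BL}. Over $\T$, it is the output of the division algorithm of Agudelo and Lorscheid \cite{AL}, which also uses running maxima from both ends but takes the factorization of $p$ as input. Related quotients appear in \cite{Gunn19,Gunn22}.

\subsubsection*{Classical sources}
Lemma \ref{lem:forced} merges two old arguments. One is the inspection of the first term of each block of equal signs, as in Gauss's proof of Descartes' rule \cite{Gauss}; the resulting inequality is usually credited to Segner. The other is the inspection of the outermost coefficients of least valuation, as in Gauss's lemma and in the product theorem of Dumas \cite{Dumas}. Removing a sign change by negating everything before it is a device of de Gua and Laguerre; see \cite[section 2]{AF}.

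\section{Hyperfields}\label{sec:hyperfields}

A \emph{hyperfield} $F$ consists of a multiplicative abelian group together with an absorbing element $0$. It carries a commutative and associative operation $\boxplus$ whose values are nonempty subsets of $F$, where sums involving subsets are formed by taking unions. For all $x,y,z\in F$ one requires:
\begin{itemize}
\item $0\boxplus x=\{x\}$, and exactly one element $-x$ satisfies $0\in x\boxplus(-x)$;
\item $z\in x\boxminus y$ if and only if $x\in z\boxplus y$; \hfill\emph{(reversibility)}
\item $z(x\boxplus y)=zx\boxplus zy$. \hfill\emph{(distributivity)}
\end{itemize}

\begin{proof}[Proof of Lemma \ref{lemA}]
Reversibility turns \eqref{eq:div} into Horner's scheme $d_{i-1}\in c_i\boxplus ad_i$. Run this scheme downwards from $d_n=0$. By distributivity, the values attainable by $d_{i-1}$ form the set $c_i\boxplus c_{i+1}a\boxplus\dots\boxplus c_na^{n-i}$. A quotient is the same as a run that ends with $d_{-1}=0$.
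\end{proof}

\begin{proof}[Proof of Proposition \ref{propB}]
If $P=(T-a)Q$ and $f(a)=b$, then $\overline P\in(T-b)\overline Q$, so $\mult_b(\overline P)\geq1+\mult_b(\overline Q)$. The inequality follows by induction on the degree. If $P$ splits, then the left sides, summed over $b$, give $\deg P$. If moreover the right sides sum to at most $\deg P$, none of the inequalities can be strict.
\end{proof}

The next lemma restates the recursion for multiplicities in the form that we shall verify.

\begin{lemma}\label{lem:criterion}
Let $\mu$ assign a nonnegative integer to each polynomial over $F$, with $\mu(ap)=\mu(p)$ for $a\neq0$. Suppose that for every $p$:
\begin{enumerate}
\item[(i)] every quotient $q$ of $p$ by $T-1$ has $\mu(q)\leq\mu(p)-1$;
\item[(ii)] if $\mu(p)>0$, then some quotient $q$ of $p$ by $T-1$ has $\mu(q)=\mu(p)-1$.
\end{enumerate}
Then $\mult_a(p)=\mu(p(aT))$ for all $p$ and all $a\neq0$.
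\end{lemma}

\begin{proof}
Multiplying \eqref{eq:div} by $a^i$ shows that $q\mapsto a\,q(aT)$ is a bijection from the quotients of $p$ by $T-a$ to those of $p(aT)$ by $T-1$. If $\mu(p(aT))=0$, there are none by (i), so $\mult_a(p)=0$. Otherwise, induction on the degree gives $\mult_a(q)=\mu(a\,q(aT))$ for each quotient $q$, and by (i) and (ii) the largest of these numbers is $\mu(p(aT))-1$.
\end{proof}

\section{Division by \texorpdfstring{$T-1$}{T-1}}\label{sec:division}

Let $F$ be $\S$ or $\T$. In terms of the ordinary absolute value, subtraction in both is given by the same rule:
\begin{equation}\label{eq:rule}
 x\boxminus y\ =\
 \begin{cases}
  \{\,z\in F: |z|\leq|x|\,\} & \text{if }x=y,\\
  \{x\} & \text{if }x\neq y\text{ and }|x|\geq|y|,\\
  \{-y\} & \text{if }x\neq y\text{ and }|x|\leq|y|.
 \end{cases}
\end{equation}
We call a coefficient of a polynomial, and also its index, \emph{dominant} if no coefficient has larger absolute value. The dominant coefficients, in order of increasing index, form the \emph{dominant sequence}. A \emph{block} is a maximal run of equal terms in this sequence.

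\begin{lemma}\label{lem:forced}
Let $p\in(T-1)q$, and let $\alpha$ and $\beta$ be the first and last dominant indices of $q$.
\begin{enumerate}
\item[(a)] We have $c_{\beta+1}=d_\beta$, and $c_i=-d_i$ whenever $d_i$ is the first term of a block.
\item[(b)] These coefficients of $p$ are dominant, and the first and last dominant indices of $p$ are $\alpha$ and $\beta+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply \eqref{eq:rule} to $c_i\in d_{i-1}\boxminus d_i$. Since $|d_\beta|>|d_{\beta+1}|$, we get $c_{\beta+1}=d_\beta$. If $d_i$ begins a block, then $d_{i-1}\neq d_i$ and $|d_{i-1}|\leq|d_i|$, so $c_i=-d_i$. In particular $c_\alpha=-d_\alpha$. Part (b) follows because $|c_i|\leq\max(|d_{i-1}|,|d_i|)$, which is at most $|d_\beta|$ for all $i$ and is strictly smaller when $i<\alpha$ or $i>\beta+1$.
\end{proof}

\begin{lemma}\label{lem:sweep}
Suppose that two consecutive terms $c_k,c_m$ of the dominant sequence of $p$, with $k<m$, satisfy $c_m=-c_k$. Then $p$ has a quotient $q$ by $T-1$ whose dominant sequence is, up to the lengths of its blocks, that of $p$ with the terms of index at most $k$ negated.
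\end{lemma}

\begin{proof}
Start from $d_{-1}=d_n=0$ and sweep inwards from both ends:
\begin{align*}
 d_i&=\begin{cases}-c_i&\text{if }|c_i|\geq|d_{i-1}|,\\ d_{i-1}&\text{otherwise,}\end{cases}
 &&\text{for }i=0,1,\dots,k;\\
 d_{i-1}&=\begin{cases}c_i&\text{if }|c_i|\geq|d_i|,\\ d_i&\text{otherwise,}\end{cases}
 &&\text{for }i=n,n-1,\dots,k+1.
\end{align*}
By \eqref{eq:rule}, each step ensures that $c_i\in d_{i-1}\boxminus d_i$. Until a sweep meets a dominant coefficient of $p$, its values are smaller than $c_k$ in absolute value. From then on it repeats the dominant coefficient that it met last, negated in the case of the first sweep. Hence the two values assigned to $d_k$ are $-c_k$ and $c_m$. These agree, so $q=\sum d_iT^i$ is a well-defined quotient, and its dominant sequence is as claimed.
\end{proof}

\begin{ex}
With $n=5$ and $k=2$, the sweeps send $(c_0,\dots,c_5)$ to $(d_0,\dots,d_4)$ as follows:
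\begin{align*}
 (1,0,1,-1,0,1)\ &\longmapsto\ (-1,-1,-1,1,1) &&\text{over }\S,\\
 (2,1,3,0,3,1)\ &\longmapsto\ (2,2,3,3,1) &&\text{over }\T.
\end{align*}
\end{ex}

\section{Multiplicities of sign and tropical roots}\label{sec:mult}

\begin{proof}[Proof of Theorem \ref{thmC}]
Over $\S$ the dominant coefficients are the nonzero ones, so $\sigma$ counts the sign changes of the dominant sequence. We apply Lemma \ref{lem:criterion} with $\mu=\sigma$.

(i) Let $u_0,\dots,u_r$ be the values of the successive blocks of a quotient $q$, so that $r=\sigma(q)$. By Lemma \ref{lem:forced}, the dominant sequence of $p$ has the subsequence $-u_0,\dots,-u_r,u_r$. Its signs alternate, so $\sigma(p)\geq r+1$.

(ii) If $\sigma(p)>0$, apply Lemma \ref{lem:sweep} at any sign change $c_k,c_m$. Negating the terms up to $c_k$ removes this sign change and affects no other pair of neighbours, so $\sigma(q)=\sigma(p)-1$.
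\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Let $w(p)$ be the last dominant index of $p$ minus the first. We apply Lemma \ref{lem:criterion} with $\mu=w$.

(i) By Lemma \ref{lem:forced}, every quotient $q$ has $w(q)=w(p)-1$.

(ii) If $w(p)>0$, then $p$ has at least two dominant coefficients. As $-x=x$ in $\T$, Lemma \ref{lem:sweep} applies to any two consecutive ones and provides a quotient.

Thus $\mult_{e^{-s}}(p)=w(p(e^{-s}T))$ for $s\in\R$. The dominant indices of $p(e^{-s}T)$ are those that minimize $-\log c_i+is$, that is, those whose points lie on the supporting line of slope $-s$ of the Newton polygon. Therefore $w(p(e^{-s}T))=\nu_s(p)$. For $s=\infty$, both sides of the asserted formula equal $\ord(p)$.
\end{proof}

\begin{rem}
Over $\T$ all quotients are equally good, so only the existence of one matters. This also follows from Lemma \ref{lemA}, since a tropical hypersum contains $0$ when its largest term is repeated. For Theorem \ref{thmD} alone, one can therefore omit Lemma \ref{lem:sweep}.
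\end{rem}

\begin{rem}
Read on all of $\R$ with the usual negation, rule \eqref{eq:rule} describes the \emph{signed tropical hyperfield} of Viro \cite{Viro}. Section \ref{sec:division} uses only this rule, so steps (i) and (ii) in the proof of Theorem \ref{thmC} remain valid there without change. They show that, for $a\neq0$, the multiplicity $\mult_a(p)$ is the number of sign changes in the dominant sequence of $p(aT)$. This is Gunn's common refinement of the two formulas \cite[Theorem A]{Gunn19}.
\end{rem}

\appendix

\section{Factorization over the tropical hyperfield}\label{app}

In \cite{BL}, Theorem \ref{thmD} is obtained as part of a factorization theorem, \cite[Theorem 4.1]{BL}. We did not need the rest of that theorem, and we now deduce it. For $a_1,\dots,a_n\in\T$, let $E_i(a_1,\dots,a_n)$ be the hypersum of the products $\prod_{j\in J}a_j$ over all $i$-element subsets $J$ of $\{1,\dots,n\}$. Empty products are $1$ and empty hypersums are $\{0\}$.

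\begin{thm}
Let $p$ be monic of degree $n$ over $\T$. There are $a_1,\dots,a_n\in\T$ with $c_{n-i}\in E_i(a_1,\dots,a_n)$ for $i=1,\dots,n$. In any such list, each $a\in\T$ occurs exactly $\mult_a(p)$ times. In particular, the list is unique up to order.
\end{thm}

\begin{proof}
We prove existence by induction on $n$, the case $n=0$ being empty. By Theorem \ref{thmD} the multiplicities add up to $n$, so for $n>0$ there are $a_n\in\T$ and a monic $q$ with $p\in(T-a_n)q$. If $a_1,\dots,a_{n-1}$ is a list for $q$, then \eqref{eq:div} gives
\[
 c_{n-i}\ \in\ E_i(a_1,\dots,a_{n-1})\boxplus a_nE_{i-1}(a_1,\dots,a_{n-1})\ =\ E_i(a_1,\dots,a_n).
\]

Now take any list for $p$ and any $a\neq0$. Suppose that $r$ entries exceed $a$ and $m$ entries equal $a$. The coefficient of $T^{n-i}$ in $p(aT)$ lies in the hypersum of the numbers $x_J=a^{n-|J|}\prod_{j\in J}a_j$ with $|J|=i$. It is thus at most the largest of these numbers, with equality if the largest occurs only once. Among all subsets $J$, the maximum of $x_J$ is attained exactly when $J$ contains every $j$ with $a_j>a$ and no $j$ with $a_j<a$. Such sets have between $r$ and $r+m$ elements, and each extreme size occurs for just one of them. So the first and last dominant indices of $p(aT)$ are $n-r-m$ and $n-r$, whence $\mult_a(p)=w(p(aT))=m$. The case $a=0$ follows, because the multiplicities and the numbers of occurrences both add up to $n$.
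\end{proof}

\end{document}
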